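\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Compactness of static three-manifolds]{Compactness of static three-manifolds with positive scalar curvature and connected boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the compact simply connected static three-manifolds with scalar curvature $6$ and connected boundary form a compact set in the smooth topology, on which the boundary area takes finitely many values. No assumption on curvature, volume or symmetry is made. In particular, the possible exceptions to the cosmic no-hair conjecture of Boucher, Gibbons and Horowitz cannot degenerate. The same result holds when the first homology group has any fixed odd order, and it fails when this order is unbounded. We also show that an exception to the conjecture has a bounded number of isometries and that its associated Einstein four-manifold is linearly unstable.
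\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

A function $V\not\equiv0$ on a Riemannian manifold $(M,g)$ is called a \textit{static potential} when
\begin{equation*}
 Hess\,V-(\Delta V)g-V Ric=0.
\end{equation*}
In that case the scalar curvature of $g$ is constant and $-V^2dt^2+g$ is a vacuum space-time with cosmological constant. We follow the terminology of Ambrozio \cite{Amb}.

\begin{defi}
A \textit{compact static triple} $(M^3,g,V)$ consists of a compact connected Riemannian three-manifold and a static potential $V\geq0$ whose zero set is $\partial M$. Two triples are \textit{equivalent} when they differ by a diffeomorphism and by positive constant factors in $g$ and in $V$.
\end{defi}

When the scalar curvature is positive, the locally conformally flat triples are the round hemisphere, the standard cylinder and the Schwarzschild-de Sitter spaces, up to quotients (Kobayashi \cite{Kob}, Lafontaine \cite{Laf}). Many other examples, with three or more boundary components, were found recently (see Ozuch \cite{Ozu} and LeFloch and Rozoy \cite{LeFRoz}). The central open question concerns connected boundaries. It is the \textit{cosmic no-hair conjecture} of Boucher, Gibbons and Horowitz \cite{BouGib}, \cite{BouGibHor}: the hemisphere should be the only compact simply connected static triple with positive scalar curvature and connected boundary. Its analogue is false in dimensions four to eight \cite{GibHarPop}. In dimension three, the following is known without further hypotheses.

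\begin{thm}[\cite{BouGibHor}, Shen \cite{She}, Ambrozio \cite{Amb}]\label{thmknown}
Let $(M^3,g,V)$ be a compact oriented static triple with scalar curvature $6$ and connected boundary. Then $\pi_1(M)$ is finite and $\partial M$ is a sphere of area at most $4\pi$. If $M$ is simply connected and the triple is not equivalent to the hemisphere, then $|\partial M|<4\pi/3$.
\end{thm}

See \cite{Far} for the present state of the problem. These results bound the area from above. They leave room for sequences of counterexamples whose areas tend to zero and whose geometry degenerates. Our main result is a bound in the opposite direction.

\begin{thmA}
For every odd integer $q\geq1$ there is a constant $\alpha(q)>0$ with the following property. If $(M^3,g,V)$ is a compact static triple with scalar curvature $6$ and connected boundary, and $H_1(M;\Z)$ has order $q$, then
\begin{equation*}
 |\partial M|\geq\alpha(q).
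\end{equation*}
In particular, $|\partial M|\geq\alpha(1)$ whenever $M$ is simply connected.
\end{thmA}

This estimate controls the whole geometry.

\begin{thmB}
Let $q$ be odd. Every sequence of triples as in Theorem A, normalized by $|\nabla V|=1$ on the boundary, has a subsequence that converges smoothly, up to diffeomorphisms, to a triple of the same kind. Moreover, the boundary areas of these triples take only finitely many values.
\end{thmB}

By Theorem \ref{thmknown} the hemisphere is isolated. Hence the counterexamples to the cosmic no-hair conjecture form a compact, possibly empty, set. We do not prove that it is empty, and our constants are not explicit.

\begin{rmk}\label{rmkozuch}
The constant must depend on the topology. For each $q\geq3$, Ozuch \cite{Ozu} constructs an axisymmetric static triple on $S^3$ minus $q$ balls, whose orbit space is a symmetric polygon with $2q$ sides. Rotate the polygon by two sides and the axial angle by $2\pi/q$. This generates a free action of $\Z_q$. The quotient has connected boundary, of area at most $4\pi/q$ by Bishop's inequality on the associated Einstein manifold. Thus the classes in Theorem B are all non-empty, and their union is not compact.
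\end{rmk}

\begin{rmk}
A simply connected triple with connected boundary gives a positive Einstein metric of volume $2\pi|\partial M|/3$ on a homotopy four-sphere. Akutagawa, Endo and Seshadri \cite{AkuEndSes} proved a finiteness theorem for positive Einstein metrics on $S^4$ under the \textit{assumption} of a lower volume bound. Theorem A shows that for static metrics such a bound always holds.
\end{rmk}

The conjecture is true for axisymmetric triples, because Einstein metrics on the four-sphere with an isometric two-torus action are round (Li and Sun \cite{LiSun}, Broder and Lafuente \cite{BroLaf}, Chen and Dong \cite{CheDon}). Compactness extends this to finite symmetry groups.

\begin{thmC}
There is an integer $n_0$ such that every compact simply connected static triple with positive scalar curvature, connected boundary and at least $n_0$ isometries is equivalent to the hemisphere.
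\end{thmC}

Our last result is independent of the previous ones. It shows that the conjecture holds among stable solutions, with no hypothesis on the fundamental group. Recall that a closed Einstein manifold is \textit{linearly stable} when $P=\nabla^*\nabla-2\mathring{R}$ is non-negative on transverse trace-free tensors (\cite{Bes}, Chapter 12). The round sphere is linearly stable.

\begin{thmD}
Let $(M^3,g,V)$ be a compact oriented static triple with scalar curvature $6$ and connected boundary, not equivalent to the hemisphere. On its associated Einstein four-manifold, $P$ has a transverse trace-free eigentensor with eigenvalue less than $-3$.
\end{thmD}

The higher-dimensional counterexamples of \cite{GibHarPop} and the metrics on connected sums of $S^2\times S^2$ of \cite{Ozu} are known to be unstable. See also \cite{Ozu2}, which treats the Ricci-flat case and destabilizing tensors made from harmonic two-forms. In Theorem D there are no harmonic two-forms.

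We now describe the proof of Theorem A. Its closest precursor is the injectivity radius estimate of Burago and Toponogov \cite{BurTop} for simply connected three-manifolds with positive Ricci curvature and bounded sectional curvature. Neither hypothesis is available here. We first show that a boundary of small area has small diameter, so that $M$ looks like a closed manifold with one singular point. If $M$ is collapsed away from that point, it contains a short curve with a tubular neighborhood of definite radius. We represent the linking number with this curve by a harmonic one-form and bound the form by Bochner's formula. Its leaves have odd Euler characteristic, and the Gauss-Bonnet theorem gives a lower bound for the volume. (The combination of Bochner's formula with Gauss-Bonnet on the leaves is taken from Stern \cite{Ste}.) This bound deteriorates when the diameter of $M$ is small, but only polynomially. That is enough to cut out the boundary along an almost round sphere and to deform the resulting closed manifold, by the Ricci flow, into an almost flat one. This is impossible because its fundamental group is finite.

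Sections 2 and 3 collect basic estimates and facts about collapsing. The diameter of the boundary is studied in Section 4, the linking inequality is proven in Section 5, and the diameter of $M$ is bounded from below in Section 6. Theorem A is proven in Section 7, Theorems B and C in Section 8, and Theorem D in Section 9. An appendix contains a lemma on almost Euclidean coordinates.

\section{General properties of static triples with connected boundary}

Let $(M^3,g,V)$ be a compact oriented static triple with scalar curvature $2\Lambda>0$ and connected boundary $\Sigma$. Then
\begin{equation}\label{eqstatic}
 Hess\,V=V(Ric-\Lambda g),\qquad \Delta V=-\Lambda V,
\end{equation}
the sphere $\Sigma$ is totally geodesic, and $|\nabla V|$ is a positive constant on $\Sigma$. We fix $p\in\Sigma$ and write
\begin{equation*}
 r=d(p,\cdot),\qquad B_s=\{r\leq s\},\qquad \delta=\max_\Sigma r.
\end{equation*}
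Until the end of Section 7 we use the normalization
\begin{equation*}
 \max_M r=1,\qquad |\nabla V|=1\quad\text{on}\quad\Sigma,
\end{equation*}
and we call such a triple \textit{normalized}. The area that appears in Theorem A is then $\Lambda|\Sigma|/3$. The letters $c$ and $C$ denote positive constants. They are universal in this section, and independent of the index when we deal with a sequence.

The associated Einstein manifold $(\N^4,h)$ is obtained by rotating $M$ around $\Sigma$, with
\begin{equation*}
 h=V^2d\theta^2+g,\qquad \theta\in\R/2\pi\Z,\qquad Ric_h=\Lambda h
\end{equation*}
(see \cite{Amb}, Section 6). Since $|\nabla V|=1$ on $\Sigma$, the expansions given there show that $h$ is $C^{1,1}$ across $\Sigma$, hence smooth in harmonic coordinates. We have $\chi(\N)=\chi(\Sigma)=2$, so the Gauss-Bonnet-Chern formula gives
\begin{equation}\label{eqenergy}
 \int_\N|Rm_h|^2=64\pi^2.
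\end{equation}
The projection $\N\to M=\N/S^1$ pushes the volume of $h$ to $2\pi V\,d\vol_g$, and the preimage of $B_s$ is the ball of radius $s$ around $p$ in $\N$. The fixed set of the reflection $\theta\mapsto-\theta$ is the double of $M$. It is a closed totally geodesic hypersurface, on which the odd extension of $V$ is smooth and satisfies (\ref{eqstatic}).

We define a constant $\bar V>0$, a function $v$ and a measure $\mu$ by
\begin{equation*}
 \bar V^2=\frac{\int_MV^3\,d\vol_g}{\int_MV\,d\vol_g},\qquad v=\frac{V}{\bar V},\qquad d\mu=v\,d\vol_g.
\end{equation*}
Thus $v^2$ has $\mu$-average one. We denote by $v_s$ the $\mu$-average of $v$ on $B_s$, and we set
\begin{equation*}
 e(s)=\Lambda s^2\frac{\mu(M)}{\mu(B_s)}.
\end{equation*}

\begin{lemm}\label{lembasic}
A normalized triple satisfies $\Lambda\leq3\pi^2$, $|\Sigma|=\Lambda\bar V\mu(M)$, $v\leq r/\bar V$ and $v\leq C$. Moreover,
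\begin{gather}
 \mu(B(x,t))\leq C(t/s)^4\mu(B(x,s))\quad\text{for}\quad x\in M,\ 0<s\leq t,\label{eqdoubling}\\
 \int_M|\nabla v|^2d\mu=\frac\Lambda2\mu(M),\qquad
 \frac1{\mu(B_s)}\int_{B_s}|v-v_s|^2d\mu\leq Ce(s),\label{eqpoincare}
\end{gather}
and $\mu(B_s)\leq Cs^c\mu(M)$.
\end{lemm}

\begin{proof}
The bound on $\Lambda$ is Myers' theorem on $\N$, and the formula for $|\Sigma|$ is the integral of $\Delta V=-\Lambda V$. By Shen's identity and the maximum principle, $|\nabla V|^2+\Lambda V^2/3$ attains its maximum on $\Sigma$ (\cite{Amb}, Section 2). Hence $|\nabla V|\leq1$ and $V\leq r$. We have $\Delta_hV^2=4|\nabla V|^2-2\Lambda V^2$. Integration gives the first formula in (\ref{eqpoincare}), and Moser's mean value inequality on $\N$ gives $v\leq C$. The second formula in (\ref{eqpoincare}) follows from the Poincar\'e inequality on balls of $\N$. (For these inequalities in averaged form, with constants depending only on a scale-invariant lower Ricci bound, see \cite{Sal}.)

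To prove (\ref{eqdoubling}), take a maximal $s$-separated subset of the orbit over $x$. The balls of radius $s/2$ around its points are disjoint and lie over $B(x,s)$, while the balls of radius $2t$ cover the preimage of $B(x,t)$. Now apply the Bishop-Gromov inequality. Finally, (\ref{eqdoubling}) at a point with $r=2s$ gives $\mu(B_{3s})\geq(1+c)\mu(B_s)$ for $s\leq1/2$, and the last assertion follows by iteration.
\end{proof}

For $\Lambda=0$, the next estimate is due to Anderson (see \cite{And}).

\begin{lemm}\label{leminterior}
At a point at distance $d>0$ from $\Sigma$, for every $k\geq0$,
\begin{equation*}
 d^{k+1}|\nabla^{k+1}\log v|+d^{k+2}|\nabla^kRm|\leq C_k.
\end{equation*}
\end{lemm}

\begin{proof}
Let $U=\log v$. On $\N\setminus\Sigma$ we have $\Delta_hU=-\Lambda$, and $Hess_hU$ takes the value $|\nabla U|^2$ on the unit vector $V^{-1}\partial_\theta$. Bochner's formula gives $\Delta_h|\nabla U|^2\geq2|\nabla U|^4$. Since $Ric_h\geq0$, the cut-off argument of Cheng and Yau yields $|\nabla U|\leq C/d$. By (\ref{eqstatic}), the metric $\tilde g=v^2g$ satisfies
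\begin{equation}\label{eqconformal}
 Ric_{\tilde g}=2\,dU\otimes dU+2\Lambda g,\qquad \Delta_{\tilde g}U=-\Lambda e^{-2U}.
\end{equation}
Rescale so that $d=1$, and add a constant to $U$ so that it vanishes at the given point. On the ball of radius $1/2$, the Ricci tensor of $\tilde g$ is bounded, and so is its full curvature because the dimension is three. Pull back by the exponential map and apply elliptic regularity to (\ref{eqconformal}) in harmonic coordinates.
\end{proof}

Near $\Sigma$ we use the following theorem, which requires no volume bound.

\begin{thm}[Cheeger and Tian \cite{CheTia}, Theorem 0.8]\label{thmCT}
There are constants $\epsilon_0,C>0$ with the following property. Let $B(x,s)$ be a ball in a complete Einstein four-manifold with Einstein constant $|\Lambda|\leq3s^{-2}$. If $\int_{B(x,s)}|Rm|^2\leq\epsilon_0$, then $|Rm|\leq Cs^{-2}$ on $B(x,s/2)$.
\end{thm}

\begin{lemm}\label{lemdelta}
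A normalized triple satisfies $\delta\leq C\bar V$ and $\mu(B_s)\leq Cs^3$.
\end{lemm}

\begin{proof}
Fix an integer $n>2+64\pi^2/\epsilon_0$. Since $\Sigma$ is connected, it contains the centers of $n$ disjoint balls of $\N$ of radius $\delta/2n$. By (\ref{eqenergy}), Theorem \ref{thmCT} applies to one of them. Along a geodesic normal to $\Sigma$ issuing from its center, $\partial_\theta$ is a Jacobi field with zero initial value and unit initial derivative. By Rauch's theorem its length $V$ reaches the value $c\delta$. Hence $\delta\leq C\max V\leq C\bar V$.

If $s\leq4\delta$, Bishop's inequality on $\N$ gives $\mu(B_s)\leq Cs^4/\bar V\leq Cs^3$. If $4\delta\leq s\leq1$, take $x$ with $r(x)=s$. Then $\mu(B_s)\leq C\mu(B(x,s/4))\leq Cs^3$, by (\ref{eqdoubling}) and Lemma \ref{leminterior}.
\end{proof}

\section{Collapsed limits}

We recall the local structure of three-manifolds that collapse with bounded curvature. It is due to Fukaya \cite{Fuk1}, \cite{Fuk2}, \cite{Fuk3} and to Cheeger, Fukaya and Gromov \cite{CheFukGro}; see also \cite{Don}, Section 2. We pass to subsequences without further mention.

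Suppose that oriented Riemannian three-manifolds $M_j$ converge in the pointed Gromov-Hausdorff sense to a space $X$ that is not a point. Let $Y\subset X$ be open and connected. Assume that, over each compact subset of $Y$, the $M_j$ have no boundary and their curvature is uniformly bounded with all derivatives. Then $Y$ is locally the quotient of a smooth Riemannian three-ball, which we call a \textit{local model}, by a closed pseudogroup of isometries. The local models are the smooth limits of the pull-backs of the metrics by exponential maps. Functions with locally bounded derivatives converge to invariant functions on them. There are three cases.
\begin{itemize}
\item[$a)$] $\dim Y=3$. Then $Y$ is an oriented manifold and the convergence is smooth.
\item[$b)$] $\dim Y=2$. Then $Y$ is an orbifold with isolated singular points, and over compact sets of regular points $M_j$ is a circle bundle. The Lie algebra of the pseudogroup is spanned by a Killing field $Z$ without zeros.
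\item[$c)$] $\dim Y=1$. Over the interior of $Y$, $M_j$ is a torus bundle and the Lie algebra is two-dimensional and abelian. Over a neighborhood of a boundary point of $Y$, $M_j$ is a tubular neighborhood of a closed curve or of a one-sided closed surface.
\end{itemize}
The suitably normalized Riemannian measures converge on $Y$ to a measure whose density is locally proportional to the volume element of the orbits. In cases $b)$ and $c)$, the metrics are approximated, with any given number of derivatives, by metrics invariant under local circle or torus actions whose orbits are the fibers.

By (\ref{eqdoubling}), a sequence of normalized triples converges at any scale $s_j\leq1$, that is, $(M_j,s_j^{-2}g_j,p_j)$ converges to a pointed space $(X,z)$. If $\delta_j/s_j\to0$, Lemma \ref{leminterior} shows that the above description applies to every component $Y$ of $X\setminus\{z\}$.

\begin{defi}
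Let $A\geq1$. An \textit{$A$-tube} in a normalized triple is a solid torus $\mathcal T$ at distance at least $1/A$ from $\Sigma$, together with:
\begin{itemize}
\item[$i)$] an $A$-Lipschitz function $\tau:M\to[0,3]$, equal to $3$ precisely outside the interior of $\mathcal T$, such that $\mathcal T\cap\{\tau\geq1\}$ is a collar of $\partial\mathcal T$ on which $\tau$ is smooth, $|d\tau|\geq1/A$ and $|Hess\,\tau|\leq A$;
\item[$ii)$] a closed two-form $\beta$ supported in $\{\tau<1\}$, with $|\beta|\leq A$ and with integral one on a meridian disk.
\end{itemize}
\end{defi}

The core of a tube is allowed to be arbitrarily short.

\begin{lemm}\label{lemtube}
Let $(M_j,g_j,p_j)\to(X,z)$ be normalized triples with $H_1(M_j;\Z)$ of odd order and $\delta_j\to0$. Let $Y$ be a component of $X\setminus\{z\}$ with $\dim Y\leq2$. Then there is $A$ such that $M_j$ contains, for large $j$, an $A$-tube lying over a fixed compact subset of $Y$.
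\end{lemm}

\begin{proof}
Since $H_1(M_j;\Z_2)=0$, no loop in $M_j$ crosses a closed surface exactly once. In particular there are no one-sided closed surfaces.

Suppose $\dim Y=1$. The set $Y$ is not compact, but $Y\cup\{z\}$ is. If $Y$ were an open interval, both of its ends would converge to $z$. A curve running over $Y$, closed up near $p_j$, would then cross a torus fiber once. Hence $Y$ has a boundary point, and over it lies a closed curve. If $\dim Y=2$, take instead the circle over a regular point.

In both cases the curve has a tubular neighborhood of fixed radius in the invariant metric. Let $\tau$ be the truncation of a fixed multiple of the distance to the curve. Let $\vartheta$ be the angular form of the normal connection, which is closed, and let $\beta=d(\chi(\tau)\vartheta)/2\pi$, where $\chi=0$ on $[0,1/3]$ and $\chi=1$ on $[2/3,3]$. The required bounds hold because they can be checked in the converging local models.
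\end{proof}

\section{The diameter of a boundary of small area}

The next proof combines Theorem \ref{thmCT} with the reduced Einstein equations on the limit space, as Lott did for almost Ricci-flat four-manifolds \cite{Lot}.

\begin{prop}\label{propdelta}
Consider a sequence of normalized triples with $\delta_j\geq c$. Then $\Lambda_j$ and $|\Sigma_j|$ are bounded away from zero.
\end{prop}

\begin{proof}
By Lemma \ref{lemdelta}, $\bar V_j\geq c$. Hence $v\leq1/2$ on a ball around $p_j$ of fixed radius, which carries a fixed fraction of $\mu(M_j)$. Since $v^2$ has average one, the variance of $v$ is bounded from below, and (\ref{eqpoincare}) with $s=1$ gives $\Lambda_j\geq c$. We may assume $\Lambda_j\to\Lambda>0$.

Suppose that $|\Sigma_j|\to0$, so that $\int_{M_j}V_j\to0$. The doubles of the $M_j$ converge to a compact doubling metric space $X$, which projects at most two-to-one onto the limit of the $M_j$. The measures $|Rm_h|^2d\vol_h$, pushed forward to $M_j$, converge to a finite measure. Let $\mathcal F\subset X$ be a non-empty finite set containing the points over its atoms of mass at least $\epsilon_0/2$. By Theorem \ref{thmCT}, Section 3 applies to the components of $X\setminus\mathcal F$, and the local models satisfy $|Rm|\leq C\,d(\cdot,\mathcal F)^{-2}$. The odd extensions of the $V_j$ converge to an invariant solution $V$ of (\ref{eqstatic}) on the models.

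The limit of the $\Sigma_j$ is connected and is not a point. Choose a point $x\notin\mathcal F$ in it, and let $Y$ be the component of $X\setminus\mathcal F$ containing $x$. In the model at $x$ we have $V=0$ and $|\nabla V|=1$. If $\dim Y=3$, then $\int_{M_j}V_j$ does not tend to zero. If $\dim Y=1$, then $x$ is an isolated zero of $V$ in $Y$, which it is not. So $\dim Y=2$.

The Killing fields $Z$ and $\partial_\theta$ of the Einstein metric $V^2d\theta^2+g$ commute. Their twist scalar
\begin{equation*}
 *_h(\partial_\theta^\flat\wedge Z^\flat\wedge dZ^\flat)=\pm V*_g(Z^\flat\wedge dZ^\flat)
\end{equation*}
is therefore locally constant where $V\neq0$ (\cite{Wal}, Section 7.1), and by continuity it is constant on each model. It vanishes at $x$, hence over all of $Y$. So the models are warped products $g_Y+W^2d\phi^2$ with $W=|Z|$. The component of (\ref{eqstatic}) along $Z$ reads
\begin{equation*}
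 \dv_Y(V\nabla W)=-\Lambda VW.
\end{equation*}
The vector field $\xi=\nabla\log W$ is globally defined on $Y$ and satisfies $\dv_Y(V\xi)+V|\xi|^2=-\Lambda V$. For every compactly supported Lipschitz function $\zeta$ on $Y$ we obtain
\begin{equation}\label{eqcapacity}
 \Lambda\int_{\{V>0\}}V\zeta^2=\int_{\{V>0\}}V\left(2\zeta\langle\nabla\zeta,\xi\rangle-\zeta^2|\xi|^2\right)\leq\int_{\{V>0\}}V|\nabla\zeta|^2,
\end{equation}
where the integrals are taken with respect to the area of $Y$.

By O'Neill's formula, the curvature of $Y$ is at least $-C\,d(\cdot,\mathcal F)^{-2}$. Since $X$ is doubling, $Y\cap\{s\leq d(\cdot,\mathcal F)\leq2s\}$ has area at most $Cs^2$. As $V$ is bounded, logarithmic cut-off functions $\zeta\to1$ make the right hand side of (\ref{eqcapacity}) tend to zero. This contradicts $\Lambda>0$.
\end{proof}

\section{A linking inequality}

\begin{prop}\label{proplink}
Given $A\geq1$ and an odd integer $q$, there are constants $c_1,c_2>0$ with the following property. Let $(M,g,V)$ be a normalized triple that contains an $A$-tube and has $|H_1(M;\Z)|=q$. Put $\rho=c_1\sqrt\Lambda$ and assume $\delta\leq\rho$. Then the tube lies in a component $\Omega$ of $\{r>2\rho\}$, and
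\begin{equation*}
 \mu(M)\geq c_2\Lambda^{3/2}\inf_\Omega v.
\end{equation*}
\end{prop}

\begin{proof}
All constants in this proof depend only on $A$ and $q$.

\textit{Step 1: a bounded harmonic form.} We have $H^2(M,\Sigma;\R)\cong H_1(M;\R)=0$, so $\beta$ has a primitive with compact support in the interior of $M$. Pull it back to $\N$ and subtract the differential of an $S^1$-invariant function so as to make it coclosed. The resulting one-form $\eta$ descends to $M$ and satisfies $d\eta=\beta$. By Bochner's formula,
\begin{equation*}
 \Lambda\int_\N|\eta|^2\leq\int_\N|\beta|^2\leq A^2\vol(\N).
\end{equation*}
Over $\{\tau>1\}$ the form $\eta$ is closed and coclosed, so $|\eta|^2$ is subharmonic there. The diameter of $\N$ is at most $2$. The mean value inequality on balls of radius $1/(2A)$ and the Bishop-Gromov inequality give
\begin{equation*}
 q|\eta|\leq b:=C\Lambda^{-1/2}\quad\text{on}\quad\{\tau\geq3/2\}.
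\end{equation*}
We enlarge $C$ so that $b\geq A$, and we define $c_1$ by $\rho=1/(8b)$. Then $B_{2\rho}$ is disjoint from the tube.

Let $w=(|\eta|^2+\epsilon)^{1/2}$. The refined Kato inequality $|\nabla|\eta||^2\leq\frac34|\nabla^h\eta|^2$ and Bochner's formula give $\Delta_hw\geq|\nabla^h\eta|^2/(4w)$ over $\{\tau>1\}$. Multiply by $\zeta^2$, where $\zeta=\zeta(\tau)$ vanishes for $\tau\leq3/2$ and equals one for $\tau\geq2$. Integrating by parts, we find $\int_\N\zeta^2|\nabla^h\eta|^2/w\leq64\int_\N|\nabla\zeta|^2w$. Letting $\epsilon\to0$,
\begin{equation}\label{eqkato}
 \int_{\{\tau\geq2,\,\eta\neq0\}}\frac{|\nabla\eta|^2}{|\eta|}\,d\mu\leq Cb\,\mu(M).
\end{equation}

\textit{Step 2: the topology of its leaves.} If $\gamma$ is a loop in $\{\tau>1\}$, then $q\gamma$ bounds an integral chain in $M$. The integral of $\beta$ on this chain is its intersection number with the core of the tube. Hence $q\eta=du$ for a map $u:\{\tau>1\}\to\R/\Z$, which has degree $q$ on a meridian. The image $u(B_{2\rho})$ has length at most $1/2$. Let $I\subset\R/\Z$ be its complement.

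For almost every $(t,s)\in I\times(2,3)$, the set $\{u=t\}$ is a regular surface transverse to the torus $T_s=\{\tau=s\}$. Let $\Gamma$ be their intersection, and let $S$ be the union of the components of $\{u=t,\ \tau\geq s\}$ that meet $T_s$. Since $S$ avoids $B_{2\rho}\supset\Sigma$, it is a compact oriented surface contained in $\Omega$, with boundary $\Gamma$. We claim that
\begin{equation}\label{eqGB}
 2\pi\leq\int_S|K_S|+\int_{T_s}|K_{T_s}|+\int_\Gamma|\kappa|,
\end{equation}
where $K$ denotes Gaussian curvature and $\kappa$ is the curvature vector of $\Gamma$ in $M$.

If a component of $\Gamma$ bounds a disk in $T_s$, the Gauss-Bonnet theorem on that disk gives (\ref{eqGB}). Otherwise the components of $\Gamma$ are parallel in $T_s$, and their intersection numbers with a meridian agree up to sign. These numbers add up to $\pm q$, so $\Gamma$ has an odd number of components. Then $\chi(S)$ is odd, in particular non-zero, and the Gauss-Bonnet theorem on $S$ gives (\ref{eqGB}).

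\textit{Step 3: integration.} On $\Omega$ the distance to $\Sigma$ is at least $\rho$, so $|Rm|\leq Cb^2$ by Lemma \ref{leminterior}. On the tube, $|Rm|\leq C$. By the Gauss equation,
\begin{equation*}
 |K_S|\leq Cb^2+\frac{|Hess\,u|^2}{|du|^2},\qquad |K_{T_s}|\leq C.
\end{equation*}
Differentiating $u$ and $\tau$ twice along $\Gamma$ gives
\begin{equation*}
 |\kappa|\,|du\wedge d\tau|\leq|Hess\,u|\,|d\tau|+|Hess\,\tau|\,|du|\leq C\left(|du|+\frac{|Hess\,u|^2}{|du|}\right).
\end{equation*}
Integrate (\ref{eqGB}) over $I\times(2,3)$, using the coarea formula for $u$, for $\tau$ and for $(u,\tau)$ in the three terms. By (\ref{eqkato}),
\begin{equation*}
 \pi\leq C\int_{\Omega\cap\{\tau\geq2\}}\left(b^3+\frac{|\nabla\eta|^2}{|\eta|}\right)d\vol_g\leq\frac{Cb^3\mu(M)}{\inf_\Omega v},
\end{equation*}
where the quotient is read as zero on $\{\eta=0\}$.
\end{proof}

\section{A lower bound for the diameter}

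For triples with scalar curvature $6$, the following statement is a lower bound for the diameter.

\begin{prop}\label{propdiam}
For each odd $q$, the constant $\Lambda$ is bounded away from zero among normalized triples with $|H_1(M;\Z)|=q$.
\end{prop}

Throughout this section we suppose, by contradiction, that $\Lambda_j\to0$ along a sequence of such triples. We usually omit the index $j$. The first lemma says that the metric is almost flat at the scales where $e$ is small. Recall that $\tilde g=v^2g$.

\begin{lemm}\label{lemweak}
Let $s=s_j\in[\Lambda^2,1]$ be such that $e(t)\leq\Lambda^{1/2}$ for all $t\in[s,1]$. Then $\delta/s\to0$. For each fixed $\epsilon>0$, we have $v\to1$ uniformly on $\{r\geq\epsilon s\}$, and on this set, for large $j$ and all $k\geq0$,
\begin{equation}\label{eqweak}
 r^{2k+2}|\nabla^{k+1}v|^2+r^{k+2}|\nabla^kRm_{\tilde g}|\leq C_k\,e(r).
\end{equation}
\end{lemm}

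\begin{proof}
By (\ref{eqdoubling}), $e(t)\leq C_\epsilon\Lambda^{1/2}$ for $t\in[\epsilon s,1]$. By (\ref{eqpoincare}), $v_1\to1$ and $|v_t-v_{t'}|\leq Ce(t)^{1/2}$ for $t/2\leq t'\leq t$. There are $O(|\log\Lambda|)$ dyadic scales in $[\epsilon s,1]$, so $v_t\to1$ uniformly on this interval. Since $v_{\epsilon s}\leq\epsilon s/\bar V$ and $\epsilon$ is arbitrary, $\bar V/s\to0$. Lemma \ref{lemdelta} gives $\delta/s\to0$.

Let $r(x)=t\geq\epsilon s$. By Lemma \ref{leminterior}, on $B(x,t/2)$ the curvature is at most $Ct^{-2}$ and $v$ varies by a bounded factor. We apply the mean value inequality to the equation $\nabla^*\nabla dv+Ric(\nabla v,\cdot)=\Lambda\,dv$ and obtain
\begin{equation*}
 \sup_{B(x,t/4)}t^2|\nabla v|^2\leq\frac{Ct^2}{\mu(B(x,t/2))}\int_M|\nabla v|^2d\mu\leq Ce(t).
\end{equation*}
Interior estimates for the same equation, pulled back by the exponential map, bound the higher derivatives. The curvature estimate then follows from (\ref{eqconformal}) and $\Lambda t^2\leq e(t)$, once we know that $v(x)\to1$. This holds because the oscillation of $v$ on $B(x,t/4)$, and the difference between its average there and $v_{2t}$, are both at most $Ce(t)^{1/2}$.
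\end{proof}

Next we show that in a flat collapsed limit the volume of small balls decays at most quadratically.

\begin{lemm}\label{lemgrowth}
Let $s_j$ be as in Lemma \ref{lemweak}, and let $(X,z,\nu)$ be the limit of $(M_j,s_j^{-2}g_j,p_j)$ with the measures $\mu/\mu(B_{s_j})$. If a component $Y$ of $X\setminus\{z\}$ has dimension at most two, then $\nu(B(z,t))\geq ct^2$ for small $t$.
\end{lemm}

\begin{proof}
By Lemma \ref{lemweak}, the local models are flat and $\nu$ is a limit of normalized Riemannian measures on $Y$. By (\ref{eqdoubling}) it does not vanish on $Y$. A minimizing segment from a point of $Y$ to $z$ stays in $Y$ until its endpoint.

If $\dim Y=1$, the orbits in the models are parallel planes or coaxial cylinders. The density of $\nu$ is then a positive affine function along a segment ending at $z$, and the estimate follows.

Let $\dim Y=2$. Normalize $Z$ so that $W=|Z|$ is the density of $\nu$. For a Killing field of a flat three-manifold, $|dZ^\flat|$ and $|Z^\flat\wedge dZ^\flat|$ are constant. So they are constant on $Y$. If the first is zero, $W$ is constant. If the second is not zero, $W$ has a positive lower bound. In both cases it suffices to bound the area from below. The curvature of $Y$ is non-negative by O'Neill's formula, so $\Delta d(z,\cdot)\leq1/d(z,\cdot)$ weakly on $Y$. Hence $t^{-2}\,\mathrm{area}(Y\cap B(z,t))$ is non-increasing, which gives the estimate.

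In the remaining case $Z$ is a rotation. Then $Y$ is flat and $\nabla W$ is parallel and non-zero. Because $W>0$, every maximal integral curve of $-\nabla W$ has finite length, and therefore converges to $z$. Consider the curves issuing from a short arc, of length $l$, of a level set of $W$. They are disjoint and parallel. For small $t$, their final portions of length $t$ lie in $B(z,t)$ and fill a set of measure at least $l|\nabla W|t^2/2$.
\end{proof}

We can now enclose $\Sigma$ by an almost Euclidean sphere that is not too small. This is where the linking inequality is used.

\begin{lemm}\label{lemsphere}
There are scales $\sigma=\sigma_j\in[\Lambda^2,1]$, with $e(t)\leq\Lambda^{1/2}$ for $t\in[\sigma,1]$, and embeddings of the annulus $\{1\leq|x|\leq6\}\subset\R^3$ into $M_j$, under which $\sigma^{-2}g$ converges smoothly to the Euclidean metric and $r/\sigma$ converges uniformly to $|x|$.
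\end{lemm}

\begin{proof}
Consider the continuous function
\begin{equation*}
 \varphi(t)=t^{-21/10}\,\frac{\mu(B_t)}{\mu(M)}.
\end{equation*}
We have $\varphi(1)=1$, and $\varphi(t)\to0$ as $t\to0$ by Lemma \ref{lemdelta}. Let $t_*$ be the largest $t<1$ with $\varphi(t)=\Lambda^{1/4}$. Then
\begin{equation}\label{eqe}
 e(t)\leq\Lambda^{3/4}t^{-1/10}\leq\Lambda^{1/2}\quad\text{for}\quad\max\{t_*,\Lambda^2\}\leq t\leq1.
\end{equation}

We claim that $t_*\geq\Lambda^2$ for large $j$. We may assume $t_*\leq\sqrt\Lambda$. Then Lemma \ref{lemweak} applies with $s=\sqrt\Lambda$. Thus $\delta=o(\sqrt\Lambda)$, and $v\to1$ on $\{r\geq\epsilon\sqrt\Lambda\}$ for every $\epsilon>0$. Consider the limit of the $M_j$ at scale one. If it has a three-dimensional part, then $\mu(M)\geq c$. Otherwise Lemma \ref{lemtube} and Proposition \ref{proplink} apply. In both cases $\mu(M)\geq c\Lambda^{3/2}$. By Lemma \ref{lemdelta},
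\begin{equation*}
 \Lambda^{1/4}=\varphi(t_*)\leq Ct_*^{9/10}\Lambda^{-3/2}.
\end{equation*}
So $t_*\geq c\Lambda^{35/18}$, and the claim follows.

Let $s$ be a maximum point of $\varphi$ on $[t_*,1]$. Since $\varphi(s)\geq1$ and $\varphi(t_*)\to0$, inequality (\ref{eqdoubling}) forces $t_*/s\to0$. The limit $(X,z,\nu)$ at scale $s$ therefore satisfies $\nu(B(z,t))\leq t^{21/10}$ for all $t<1$. By (\ref{eqe}) and Lemma \ref{lemgrowth}, any component $Y$ of $X\setminus\{z\}$ is a flat three-manifold.

On $Y$ we have $\Delta d(z,\cdot)\leq2/d(z,\cdot)$, so $t^{-3}\vol(Y\cap B(z,t))$ is non-increasing. It is bounded by Lemma \ref{lemdelta}, and hence has a positive finite limit as $t\to0$. By (\ref{eqdoubling}), the blow-ups of $Y$ at $z$ are non-collapsed, and they converge smoothly away from $z$. In the limit, equality holds in the Laplacian comparison. The limit is therefore a flat cone over a closed oriented surface of curvature one, and each of its components is $\R^3\setminus\{0\}$. A diagonal argument gives the scales $\sigma\in[t_*,s]$ and the embeddings.
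\end{proof}

We need two more known results. The first is due to Chen (\cite{Che}, Theorem 3.1): if a Ricci flow on a closed three-manifold satisfies $|Rm|\leq1/t$, and $|Rm|\leq s^{-2}$ on $B(x,s)$ at time zero, then $|Rm|(x,t)\leq Cs^{-2}$. The second is Gromov's theorem \cite{Gro}: a closed three-manifold on which $\mathrm{diam}^2\max|Rm|$ is sufficiently small is finitely covered by a nilmanifold.

\begin{proof}[Proof of Proposition \ref{propdiam}]
\textit{Step 1: removing the boundary.} By (\ref{eqweak}), the metric $\sigma^{-2}\tilde g$ on the annulus of Lemma \ref{lemsphere} converges to the Euclidean metric, and its curvature is $O(e(\sigma))$ together with all derivatives. Lemma \ref{lemcoord} in the appendix gives coordinates $y$, close to $x$, in which this metric differs from the Euclidean one by $O(e(\sigma))$ in $C^2$.

The sphere $\{|y|=3\}$ separates $M$. Its inner side contains the connected set $B_{2\sigma}\supset\Sigma$. Replace the inner side by a ball, and call $\hat M$ the resulting closed manifold. Its fundamental group is a free factor of $\pi_1(M)$, hence finite. Let $\hat g$ be equal to $\sigma^2|dy|^2$ on the ball and to $\tilde g$ beyond $\{|y|=4\}$, with a fixed cut-off interpolation in between. Extend $r$ to the ball by the constant $3\sigma$, and let $\ell\leq1$ be the maximum of $r$ on $\hat M$. The diameter of $\hat g$ is at most $C\ell$, and
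\begin{equation}\label{eqinitial}
 |Rm_{\hat g}|\leq C\Lambda^{1/2}r^{-2},\qquad \int_{\hat M}|Rm_{\hat g}|\,d\vol_{\hat g}\leq C\Lambda\mu(M).
\end{equation}
The first estimate is (\ref{eqweak}). For the second, note that $|Rm_{\tilde g}|\leq C(|\nabla v|^2+\Lambda)$ by (\ref{eqconformal}), and use (\ref{eqpoincare}). The interpolation region contributes at most $C\sigma e(\sigma)\leq C\Lambda\mu(M)$, because $\mu(B_\sigma)\geq c\sigma^3$.

Moreover, if $L\geq1$, $s\in[\sigma,\ell]$ and $r(x)\leq Ls$, then
\begin{equation}\label{eqvolume}
 \vol_{\hat g}B_{\hat g}(x,s/2)\geq cL^{-4}\mu(B_s).
\end{equation}
Indeed, if $r(x)\leq6\sigma$ and $s\leq600\sigma$, the left hand side is at least $c\sigma^3$. In all other cases, $B_{\hat g}(x,s/2)$ contains a $g$-ball of radius $cs$ on which $\hat g=\tilde g$, centered at a point with $r\leq Ls$, and (\ref{eqdoubling}) applies.

\textit{Step 2: the Ricci flow.} Let $g(t)$ be the Ricci flow starting at $\hat g$. Let $T\leq\ell^2$ be the largest time up to which it exists and satisfies
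\begin{equation}\label{eqbootstrap}
 |Rm|\leq\frac{\Lambda^{1/12}}{t+\sigma^2}.
\end{equation}
We have $(\partial_t-\Delta)|Rm|\leq C|Rm|^2$ weakly. By (\ref{eqinitial}) and the maximum principle, $|Rm|\leq C\Lambda^{1/2}\sigma^{-2}$ for $t\leq\sigma^2$, so $T\geq\sigma^2$. Since $\sigma\geq\Lambda^2$,
\begin{equation*}
 \int_0^T\max|Rm|\,dt\leq\Lambda^{1/12}\log(1+\sigma^{-2})\longrightarrow0.
\end{equation*}
Consequently, for $t\leq T$, the metric $g(t)$ is $(1+o(1))$-bilipschitz to $\hat g$, and $\int|Rm|\,d\vol_{g(t)}\leq C\Lambda\mu(M)$.

Let $L=\Lambda^{-1/12}$, $t\in[\sigma^2,T]$ and $x\in\hat M$. If $r(x)\geq L\sqrt t$, Chen's theorem with $s=r(x)/4$ gives
\begin{equation*}
 t|Rm|(x,t)\leq CL^{-2}=C\Lambda^{1/6}.
\end{equation*}
Suppose instead that $r(x)\leq L\sqrt t$. On the time interval $[t/2,t]$ the curvature is at most $1/t$. The parabolic mean value inequality on $B_{g(t)}(x,\sqrt t)\times[t/2,t]$ and (\ref{eqvolume}) give
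\begin{equation*}
 t|Rm|(x,t)\leq\frac{Ct\Lambda\mu(M)}{\vol_{\hat g}B_{\hat g}(x,\sqrt t/2)}\leq CL^4e(\sqrt t)\leq C\Lambda^{1/6}.
\end{equation*}
For large $j$ these estimates strictly improve (\ref{eqbootstrap}). Hence $T=\ell^2$, and the metric $g(\ell^2)$ satisfies $\mathrm{diam}^2\max|Rm|\leq C\Lambda^{1/6}$. By Gromov's theorem $\pi_1(\hat M)$ is infinite, a contradiction.
\end{proof}

\section{Proof of Theorem A}

A manifold whose first homology group has odd order is orientable. So, if Theorem A fails, there is a sequence of normalized triples with $|H_1(M_j;\Z)|=q$ and $\Lambda_j|\Sigma_j|\to0$. Propositions \ref{propdelta} and \ref{propdiam} give
\begin{equation*}
 \delta_j\to0\qquad\text{and}\qquad\Lambda_j\geq c.
\end{equation*}

We claim that $\mu(M_j)\geq c$. Recall that $v^2$ has average one, that $v\leq C$, and that $\mu(B_s)\leq Cs^c\mu(M_j)$. Hence there are points $o_j$ with $r(o_j)\geq c$ and $v(o_j)\geq1/2$. Let $(X,z)$ be the limit of $(M_j,g_j,p_j)$, and let $Y$ be the component of $X\setminus\{z\}$ that contains the limit of the $o_j$. By Lemma \ref{leminterior}, $v$ is bounded from below over each compact subset of $Y$. This proves the claim if $\dim Y=3$.

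Otherwise, Lemma \ref{lemtube} provides $A$-tubes on which $v\geq c$. In Proposition \ref{proplink} we have $\rho\geq c$, so $\delta_j\leq\rho$ for large $j$. The connected set $\Omega$ is covered by a bounded number of balls of radius $\rho/2$, on which $|\nabla\log v|\leq C$. Hence $\inf_\Omega v\geq c$, and Proposition \ref{proplink} proves the claim.

Now fix a small $s>0$, and let $\zeta=\zeta(r)$ vanish on $B_s$ and equal one outside $B_{2s}$, with $0\leq\zeta\leq1$ and $|\nabla\zeta|\leq1/s$. For large $j$ we have $\delta_j\leq s/2$. Multiply $\Delta v=-\Lambda_jv$ by $\zeta$ and integrate. By Lemmas \ref{leminterior} and \ref{lemdelta},
\begin{equation*}
 \Lambda_j\,\mu(M_j\setminus B_{2s})\leq\int_{M_j}\langle\nabla\zeta,\nabla\log v\rangle\,d\mu\leq Cs^{-2}\mu(B_{2s})\leq Cs.
\end{equation*}
The left hand side is at least $c-Cs^3$, and the constants do not depend on $s$. For small $s$ this is a contradiction. \qed

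\section{Proofs of Theorems B and C}

From now on the scalar curvature is $6$ and $|\nabla V|=1$ on $\Sigma$, so that $Ric_h=3h$ and $\vol(\N)=2\pi|\Sigma|/3$. Theorem B is a consequence of Theorem A and of the next proposition (compare with \cite{AkuEndSes}).

\begin{prop}\label{propcompact}
For every $\alpha>0$, the compact oriented static triples with connected boundary of area at least $\alpha$ form a compact set in the smooth topology. The boundary area takes finitely many values on this set.
\end{prop}

\begin{proof}
Consider a sequence of such triples. The manifolds $\N_j$ have volume bounded from below and diameter at most $\pi$, and they satisfy (\ref{eqenergy}). Suppose that their curvature is unbounded, and rescale at points of $M_j\subset\N_j$ where it is maximal. The limit is complete, Ricci-flat and not flat, with Euclidean volume growth and square integrable curvature. By \cite{BanKasNak}, it is asymptotic to a cone $\R^4/G$, where $G$ is a finite group acting freely on $S^3$.

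Let $\iota_j$ be the reflection $\theta\mapsto-\theta$. Its fixed set, the double of $M_j$, contains the base point and separates $\N_j$. The signed distance $f_j$ to it satisfies
\begin{equation*}
 f_j\circ\iota_j=-f_j,\qquad 2|f_j(x)|=d(x,\iota_jx).
\end{equation*}
Pass to the blow-up limit and then to its asymptotic cone. We obtain an orientation reversing isometric involution $\iota$ of $S^3/G$ and a continuous function $f$ with $f\circ\iota=-f$, which vanishes precisely on the fixed set of $\iota$. Lift $f$ to $S^3$. It takes both signs, and its zero set is a totally geodesic submanifold. So the zero set contains exactly one great two-sphere, and $f$ has opposite signs on its two sides. The group $G$ preserves each hemisphere and fixes its center. Hence $G$ is trivial, and the Bishop-Gromov inequality shows that the blow-up limit is flat. This is a contradiction.

Thus the $\N_j$ have bounded curvature, with all derivatives, and injectivity radius bounded from below. The same holds for the doubles of the $M_j$, which are totally geodesic and have bounded diameter. A subsequence of the doubles converges smoothly, and the $V_j$ converge to a static potential $V\not\equiv0$. Zero is a regular value of $V$, so the triples converge smoothly to the triple $\{V\geq0\}$.

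By Koiso's theorem, the scalar curvature is locally constant on the moduli space of Einstein metrics of unit volume (\cite{Bes}, Corollary 12.52). So $\vol(\N_j)$ is eventually constant along any smoothly convergent subsequence. This proves the last assertion.
\end{proof}

\begin{rmk}
By Proposition \ref{propcompact} and Remark \ref{rmkozuch}, the boundary areas of all compact oriented static triples with connected boundary form a sequence decreasing to zero. Theorem A says that only finitely many of its terms come from simply connected manifolds.
\end{rmk}

\begin{proof}[Proof of Theorem C]
Suppose that $M_j$ are simply connected triples, not equivalent to the hemisphere, and that $M_j$ has at least $j$ isometries. By Theorem B we may assume that they converge smoothly to a simply connected triple $M$. By Theorem \ref{thmknown}, $|\partial M|\leq4\pi/3$.

Assume that $\mathrm{Isom}(M)$ is finite. For large $j$, each isometry of $M_j$ is $C^1$-close to a unique isometry of $M$. This defines a homomorphism $\mathrm{Isom}(M_j)\to\mathrm{Isom}(M)$. Its kernel is a compact group of diffeomorphisms close to the identity, hence trivial. This is impossible for large $j$.

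So $\mathrm{Isom}(M)$ contains a circle. It preserves the first Dirichlet eigenfunction $V$, and together with $\partial_\theta$ it generates an effective isometric two-torus action on $\N$. The manifold $\N$ is simply connected with $\chi(\N)=2$, so it is a homotopy sphere. An Einstein metric on a homotopy four-sphere with such an action is round (\cite{CheDon}, Theorem 1.1; see also \cite{LiSun}, \cite{BroLaf}). Hence $|\partial M|=4\pi$, a contradiction.
\end{proof}

\section{Proof of Theorem D}

Let $E$ be the trace-free Ricci tensor of $g$, so that $Hess\,V=V(E-g)$ and $\dv E=0$. Let $\mathcal C_{ijk}=E_{ij;k}-E_{ik;j}$ be the Cotton tensor. We use the following identities of Ambrozio (\cite{Amb}, Sections 3 and 4):
\begin{gather}
 V^2|\mathcal C|^2=8|E|^2|\nabla V|^2-12|E(\nabla V)|^2=-4V\mathcal C_{ijk}E^{ij}V^k,\label{eqcotton}\\
 \frac12\dv(V\nabla|E|^2)=V\left(|\nabla E|^2+\frac12|\mathcal C|^2+6|E|^2+6\tr E^3\right).\label{eqbochner}
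\end{gather}
With integrals over $(M,g)$, set
\begin{equation*}
 I=\int V^5|E|^2,\qquad J=\int V^3|\nabla V|^2|E|^2,\qquad Q=\int V^3|E(\nabla V)|^2.
\end{equation*}
Then $\int V^4\langle\nabla V,\nabla|E|^2\rangle=3I-4J$ and $\int V^5|\mathcal C|^2=8J-12Q$. Integrating by parts and using (\ref{eqcotton}),
\begin{align*}
 \int V^5\tr E^3-I&=\int V^4E^{ij}E_i^{\ k}V_{;kj}\\
 &=-4Q-\frac12(3I-4J)-\frac14(8J-12Q).
\end{align*}
This determines the cubic term. Integrating (\ref{eqbochner}) against $V^4$ then determines the gradient term. The results are
\begin{equation}\label{eqintegrals}
 \int V^5\tr E^3=-\frac I2-Q,\qquad \int V^5|\nabla E|^2=4J+12Q-9I.
\end{equation}

Consider the trace-free tensor $\gamma=V^2E$ on $\N$. It is smooth, because up to sign it is the Weyl tensor of $h$ evaluated on $(\cdot,\partial_\theta,\cdot,\partial_\theta)$. The warped product formulas give
\begin{gather*}
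 |\nabla^h\gamma|^2=|\nabla(V^2E)|^2+2V^2|E(\nabla V)|^2,\\
 \langle\mathring R\gamma,\gamma\rangle=-V^4(|E|^2+2\tr E^3),\qquad
 \dv_h\gamma=3VE(\nabla V)=\frac32dF,
\end{gather*}
where $F=|\nabla V|^2+V^2$. By (\ref{eqintegrals}), in the $L^2$ product of $\N$,
\begin{equation}\label{eqtest}
 \langle(P+3)\gamma,\gamma\rangle=2\pi\cdot10\,Q=\frac{10}9\|\dv_h\gamma\|^2.
\end{equation}

Since the triple is not the hemisphere, $F$ is not constant (\cite{Amb}, Section 2) and $\N$ is not round. By the Lichnerowicz-Obata theorem, the non-zero eigenvalues of $-\Delta_h$ are greater than $4$. Let $H\psi$ denote the trace-free Hessian of a function $\psi$ on $\N$. We have $\dv_hH\psi=\frac34d(\Delta_h+4)\psi$. Solving $(\Delta_h+4)\psi=2F$, we obtain a transverse trace-free tensor $\gamma_0=\gamma-H\psi$.

If $\psi_\lambda$ is an eigenfunction of unit norm with eigenvalue $\lambda>4$, then
\begin{gather*}
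 (P+3)H\psi_\lambda=(\lambda-3)H\psi_\lambda,\\
 \|H\psi_\lambda\|^2=\frac34\lambda(\lambda-4),\qquad
 \|\dv_hH\psi_\lambda\|^2=\frac9{16}\lambda(\lambda-4)^2.
\end{gather*}
Expanding $\psi$ in eigenfunctions, we get $\langle(P+3)H\psi,H\psi\rangle\geq\frac43\|\dv_h\gamma\|^2$. The tensor $(P+3)H\psi$ is again a trace-free Hessian, so it is orthogonal to $\gamma_0$. Therefore (\ref{eqtest}) gives
\begin{equation*}
 \langle(P+3)\gamma_0,\gamma_0\rangle\leq\left(\frac{10}9-\frac43\right)\|\dv_h\gamma\|^2<0.
\end{equation*}
Since $P$ preserves the space of transverse trace-free tensors, the theorem follows. \qed

\appendix

\section{Almost Euclidean coordinates on an annulus}

In Section 6 we needed coordinates whose error is linear in the curvature.

\begin{lemm}\label{lemcoord}
Let $g_j$ be metrics on $\{1\leq|x|\leq6\}\subset\R^3$ that converge smoothly to the Euclidean metric, with $\|Rm_{g_j}\|_{C^6}\leq\epsilon_j\to0$. There are maps $y_j:\{2\leq|x|\leq5\}\to\R^3$, converging to the identity in $C^3$, such that $\|g_j-|dy_j|^2\|_{C^2}\leq C\epsilon_j$.
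\end{lemm}

\begin{proof}
Fix a fine triangulation of $\{2\leq|x|\leq5\}$. On a small ball containing the star of each vertex, take normal coordinates for $g_j$. By the Jacobi equation, the metric is Euclidean in these coordinates up to $O(\epsilon_j)$ in $C^4$. The transformation law of the Christoffel symbols shows that each transition map differs from a rigid motion by $O(\epsilon_j)$ in $C^3$. Around each triangle, the composition of these motions is the identity up to $O(\epsilon_j)$.

Compose the charts with rigid motions so that the motions attached to the edges of a maximal tree become the identity. The annulus is simply connected, so all the transition maps now differ from the identity by $O(\epsilon_j)$. Let $y_j$ be the average of the charts with respect to a fixed partition of unity subordinate to the open stars. It differs from each chart by $O(\epsilon_j)$ in $C^3$, which gives the estimate. After composition with one more rigid motion, $y_j$ converges to the identity.
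\end{proof}

\end{document}
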